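\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[A short stability proof for triangular cross-diffusion systems]{A short proof of stability and uniqueness for triangular degenerate cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Du, and J\"ungel proved that bounded weak solutions to a class of triangular degenerate cross-diffusion systems, among them nutrient-taxis models, are unique and depend continuously on their initial data. A short and self-contained proof of this theorem is given. The flux of the first species is written as a gradient plus a drift, and the difference of two densities is tested with its Riesz representative in $H^1(\Omega)$. The degeneracy is then handled by one pointwise inequality, and two energy estimates suffice. No elliptic regularity, Poincar\'e inequality, or dual parabolic problem is needed, and the resulting estimate is slightly stronger than the original one.
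\end{abstract}

\maketitle


\section{Introduction}

Weak solutions to cross-diffusion systems need not be unique \cite{CJSY26}. Positive results rely on a special algebraic structure \cite{ChJu18}, on the comparison with a strong solution \cite{BBEP20,GHJ26}, or on a triangular diffusion matrix \cite{BDD24,ChDu25,CDJ25,Win26}. For triangular systems with degenerate diffusion, a general stability theorem is due to Chen, Du, and J\"ungel \cite{CDJ25}. The purpose of this note is to give a much shorter proof of it.

The equations under study are
\begin{align}
  \pa_t u &= \diver J_1 + R_1(u,v), &
  J_1 &= A_{11}(u,v)\na u + A_{12}(u,v)\na v, \label{1.u} \\
  \pa_t v &= \diver J_2 + R_2(u,v), &
  J_2 &= A_{22}(u,v)\na v, \label{1.v}
\end{align}
posed in $\Omega\times(0,\infty)$. With the outer normal $\nu$, they are supplemented by
\begin{align}\label{1.bic}
  J_1\cdot\nu = J_2\cdot\nu = 0\quad\mbox{on }\pa\Omega, \qquad
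  (u,v)(0) = (u^0,v^0)\quad\mbox{in }\Omega.
\end{align}
The model case is the nutrient-taxis system
\begin{align}\label{1.taxis}
  \pa_t u = \diver(u^\alpha v\na u - \chi u^\beta v\na v) + f(u,v), \quad
  \pa_t v = \Delta v - uv
\end{align}
for a bacterial density $u$ and a nutrient concentration $v$, which goes back to \cite{LMP13} when $(\alpha,\beta)=(1,2)$. For these exponents, Chen and Du \cite{ChDu25} obtained uniqueness in one space dimension by passing to antiderivatives. The theorem of \cite{CDJ25} covers every dimension and all $\beta\ge\alpha/2+1$. More recently, Winkler \cite{Win26} proved uniqueness for $(\alpha,\beta)=(1,2)$ and $f=\ell uv$ in a larger solution class. His argument is by duality and uses smooth solutions to regularized backward cross-diffusion systems.

Our setting is that of \cite{CDJ25}. We fix $\alpha\ge 0$ and put $\gamma=\alpha/2+1$. A function $f:[0,\infty)^2\to\R$ is {\em locally $\gamma$-Lipschitz continuous} if, on each bounded set, there is a constant $L$ with
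\begin{align*}
  |f(u_1,v_1)-f(u_2,v_2)|\le L\big(|u_1^\gamma-u_2^\gamma|+|v_1-v_2|\big).
\end{align*}
The hypotheses read:
\begin{itemize}
\item[(A1)] The domain $\Omega\subset\R^d$, $d\ge 1$, is bounded and smooth.
\item[(A2)] The data $u^0,v^0\in W^{1,\infty}(\Omega)$ satisfy $0\le u^0\not\equiv 0$ and $v^0>0$ in $\overline\Omega$.
\item[(A3)] There are positive functions $p\in C^2((0,\infty))$ and $a\in C^0((0,\infty))$ such that $A_{11}(u,v)=p(v)u^\alpha$ and $A_{22}(u,v)\ge a(v)$ for $v>0$.
\item[(A4)] Both $A_{12}$ and $A_{22}$ are locally $\gamma$-Lipschitz continuous.
\item[(A5)] For $i=1,2$, we have $R_i(u,v)=uq_i(v)+R_i^0(u,v)$, where $q_i\in C^1((0,\infty))$ and $R_i^0$ is locally $\gamma$-Lipschitz continuous.
\end{itemize}

\begin{definition}[Bounded weak solution]\label{def.weak}
A pair $(u,v)$ is a {\em global bounded weak solution} to \eqref{1.u}--\eqref{1.bic} if, for every $T>0$, we have $u\ge 0$ and $v\ge c(T)>0$ in $\Omega_T:=\Omega\times(0,T)$,
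\begin{align*}
  u\in L^\infty(\Omega_T)\cap L^2(0,T;H^1(\Omega)), \quad
  v\in L^\infty(0,T;W^{1,\infty}(\Omega)),
\end{align*}
and if every $\phi\in C_0^\infty(\overline\Omega\times[0,\infty))$ satisfies
\begin{align*}
  \int_0^\infty\int_\Omega\big(u\pa_t\phi - J_1\cdot\na\phi
  + R_1(u,v)\phi\big)dxdt + \int_\Omega u^0\phi(0)dx &= 0, \\
  \int_0^\infty\int_\Omega\big(v\pa_t\phi - J_2\cdot\na\phi
  + R_2(u,v)\phi\big)dxdt + \int_\Omega v^0\phi(0)dx &= 0.
\end{align*}
\end{definition}

Values at a fixed time refer to the representatives that are continuous in $H^1(\Omega)'$; see Lemma \ref{lem.weak}. In the following theorem, \eqref{1.cont} and the uniqueness statement form \cite[Theorem 1]{CDJ25}, while \eqref{1.sharp} is what our proof delivers first.

\begin{theorem}[Stability and uniqueness]\label{thm.cont}
Assume (A1)--(A5). Let $T>0$, and let $(u_i,v_i)$, $i=1,2$, be global bounded weak solutions with data $(u_i^0,v_i^0)$. Choose $\rho\ge 1$ so large that
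\begin{align}\label{1.rho}
  u_i\le\rho, \quad 1/\rho\le v_i\le\rho \quad (i=1,2), \qquad
  |\na v_2|\le\rho \qquad\mbox{a.e.\ in }\Omega_T.
\end{align}
There is a constant $C>0$, determined by $\rho$ and the coefficients, such that $w=u_1-u_2$ and $z=v_1-v_2$ satisfy, for $0<t<T$,
\begin{align}\label{1.sharp}
  \|w(t)\|_{H^1(\Omega)'}^2 + \|z(t)\|_{L^2(\Omega)}^2
  &+ \int_0^t\int_\Omega\big(|w|^{\alpha+2}+|\na z|^2\big)dxds \\
  &\le Ce^{Ct}\big(\|u_1^0-u_2^0\|_{H^1(\Omega)'}^2
  + \|v_1^0-v_2^0\|_{L^2(\Omega)}^2\big). \nonumber
\end{align}
Consequently, with $C(T)=(1+|\Omega|)Ce^{CT}$,
\begin{align}\label{1.cont}
  \|w(t)\|_{H^1(\Omega)'}^2 + \|z(t)\|_{L^2(\Omega)}^2
  &+ \bigg(\int_\Omega w(t)dx\bigg)^2 \\
  &\le C(T)\big(\|u_1^0-u_2^0\|_{L^2(\Omega)}^2
  + \|v_1^0-v_2^0\|_{L^2(\Omega)}^2\big), \nonumber
\end{align}
and two solutions with the same data coincide.
\end{theorem}

Like the original argument, ours is an $H^{-1}$ estimate. In \cite{CDJ25}, the Neumann Laplacian is inverted on functions of mean zero, so the mass of $w$ requires a third estimate and reappears in the other two. Moreover, the diffusion term is split before it is integrated by parts. Altogether, eighteen terms have to be bounded. We avoid this work in three ways.
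\begin{enumerate}[1.]
\item Before subtracting the equations, we write $J_1=\na P(u,v)+B(u,v)\na v$. The new drift coefficient $B$ is as regular as $A_{12}$ on the range of the solutions, so the dependence of $A_{11}$ on $v$ produces no additional gradient terms.
\item We test with $\psi=(1-\Delta)^{-1}w$, the Riesz representative of $w$. Its definition turns the diffusion term into $\int_\Omega(P(u_1,v_1)-P(u_2,v_2))(w-\psi)dx$, which contains no derivatives. The mass of $w$ plays no role.
\item We compare all differences with the single quantity $\max\{u_1,u_2\}^{\alpha/2}|w|$. The resulting bounds, collected in Lemma \ref{lem.diff}, serve both equations.
\end{enumerate}

We keep from \cite{CDJ25} the space $H^1(\Omega)'\times L^2(\Omega)$, the insight that the dissipation controls $\gamma$-Lipschitz differences, the separate treatment of $uq_i(v)$, and the weighted addition of the estimates. The tools in items 1 and 2 are known as well. The monotonicity of porous-medium operators in $H^{-1}$ is classical \cite{Bre71}, and passing from $-\Delta$ to $1-\Delta$ is a standard device for Neumann problems. The function $P$ is a Kirchhoff transform. It puts the leading term into the Laplacian form for which $H^{-1}$ stability was shown, in nondegenerate cases, in \cite{BMM21,BDD24}, and for $\alpha=1$, $p(v)=v$ it is implicit in the weak formulation of \cite{Win26}. Our contribution is the combination of these tools into a short proof.

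System \eqref{1.taxis} corresponds to $p(v)=v$, $A_{22}=1$, $q_2(v)=-v$, $R_2^0=0$, and $A_{12}=-\chi(u^\gamma)^{\beta/\gamma}v$. Hence, we recover the application given in \cite{CDJ25}.

\begin{corollary}
If $\beta\ge\alpha/2+1$ and $R_1=f$ is as in (A5), then \eqref{1.bic}--\eqref{1.taxis} has at most one global bounded weak solution.
\end{corollary}

\begin{remark}[The constant]\rm
As in the proof in \cite{CDJ25}, the constant $C(T)$ depends on bounds for the solutions. This cannot be avoided. If $R_1=uv$ and $R_2=0$, then $(u,v)=(ke^{bt},b)$ is a solution for all $k,b>0$, and varying $k$ shows that $C(T)\ge|\Omega|e^{2bT}$.
\qed\end{remark}

Section \ref{sec.aux} contains the reformulation of the equations and the bounds for the differences. The two energy estimates follow in Section \ref{sec.proof}.


\section{Auxiliary results}\label{sec.aux}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and equip $V=H^1(\Omega)$ with the norm $\|\phi\|_V=(\|\phi\|^2+\|\na\phi\|^2)^{1/2}$. The dual norm is $\|\cdot\|_*$, and the duality pairing $\langle\cdot,\cdot\rangle$ extends the $L^2(\Omega)$ product, so that $\|g\|_*\le\|g\|$. Set
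\begin{align*}
  P(u,v) = \frac{p(v)u^{\alpha+1}}{\alpha+1}, \qquad
  B(u,v) = A_{12}(u,v) - \frac{p'(v)u^{\alpha+1}}{\alpha+1}.
\end{align*}

\begin{lemma}\label{lem.weak}
A global bounded weak solution satisfies $u,v\in H^1(0,T;V')$ and $(u,v)(0)=(u^0,v^0)$. For a.e.\ $t\in(0,T)$, we have $P(u,v)\in V$ and, for all $\phi\in V$,
\begin{align}
  \langle\pa_t u,\phi\rangle
  &= -\int_\Omega\big(\na P(u,v)+B(u,v)\na v\big)\cdot\na\phi\,dx
  + \int_\Omega R_1(u,v)\phi\,dx, \label{2.u} \\
  \langle\pa_t v,\phi\rangle
  &= -\int_\Omega A_{22}(u,v)\na v\cdot\na\phi\,dx
  + \int_\Omega R_2(u,v)\phi\,dx. \label{2.v}
\end{align}
\end{lemma}

\begin{proof}
The chain rule gives $P(u,v)\in L^2(0,T;V)$ and $J_1=\na P(u,v)+B(u,v)\na v$. Since $J_1$ and $R_1(u,v)$ are square integrable, the right-hand side of \eqref{2.u} defines some $g\in L^2(0,T;V')$. Use in Definition \ref{def.weak} the test functions $\eta(t)\phi(x)$ with $\eta\in C_0^\infty([0,T))$ and $\phi\in C^\infty(\overline\Omega)$. As these $\phi$ are dense in $V$, we obtain $-\int_0^T u\eta'dt=u^0\eta(0)+\int_0^T g\eta\,dt$ in $V'$, that is, $u(t)=u^0+\int_0^t g\,ds$. The same argument applies to $v$.
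\end{proof}

From now on, $(u_i,v_i)$, $\rho$, $w$, and $z$ are as in Theorem \ref{thm.cont}. For any expression $f$, we denote by $[f]$ its value for the first solution minus its value for the second one. We put $m=\max\{u_1,u_2\}$ and $\mu=m^{\alpha/2}|w|$, and we introduce the functions of time
\begin{align*}
  E = \big(\|w\|_*^2+\|z\|^2\big)^{1/2}, \qquad X=\|\mu\|, \qquad Y=\|\na z\|.
\end{align*}
Let $c\in(0,1]$ be a lower bound for $p/(\alpha+1)$ and $a$ on $[1/\rho,\rho]$. The letter $C$ stands for various constants that depend only on $\rho$ and the coefficients.

\begin{lemma}\label{lem.diff}
For a.e.\ $t\in(0,T)$,
\begin{align}
  \|[P]\| + \|[B]\| + \|[A_{22}]\| + \|[R_1]\|_* + \|[R_2]\|_*
  &\le C(E+X), \label{2.lip} \\
  \int_\Omega[P]w\,dx &\ge cX^2 - CEX. \label{2.mon}
\end{align}
\end{lemma}

\begin{proof}
For $r\ge 1$, we have
\begin{align}\label{2.pow}
  m^{r-1}|w| \le |[u^r]| \le rm^{r-1}|w|.
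\end{align}
Indeed, if $u_1\ge u_2$, say, the lower bound is equivalent to $u_2^r\le u_1^{r-1}u_2$, and the upper bound is the mean-value theorem. In particular, $|[u^r]|\le rm^{r-\gamma}\mu\le C\mu$ for $r=\gamma$ and $r=\alpha+1$. Furthermore,
\begin{align}\label{2.prod}
  [h(v)u^{\alpha+1}] = h(v_1)[u^{\alpha+1}] + u_2^{\alpha+1}[h(v)],
\end{align}
and both $h=p$ and $h=p'$ are Lipschitz continuous on $[1/\rho,\rho]$. Together with (A4) and (A5), this shows that
\begin{align*}
  |[f]|\le C(\mu+|z|), \quad\mbox{hence}\quad \|[f]\|\le C(E+X),
  \qquad\mbox{for }f=P,\,B,\,A_{22},\,R_1^0,\,R_2^0.
\end{align*}
Next, $[R_i]=q_i(v_2)w+u_1[q_i(v)]+[R_i^0]$. The last two terms are bounded by $C(E+X)$ in $L^2(\Omega)$ and thus in $V'$. For the first one, the bound on $\na v_2$ in \eqref{1.rho} gives
\begin{align*}
  |\langle q_i(v_2)w,\phi\rangle| \le \|w\|_*\|q_i(v_2)\phi\|_V
  \le CE\|\phi\|_V \quad\mbox{for }\phi\in V.
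\end{align*}
This proves \eqref{2.lip}.

Finally, $[u^{\alpha+1}]w\ge\mu^2$ by \eqref{2.pow}, and $u_2^{\alpha+1}|w|\le m^\gamma\mu\le C\mu$. Multiplying \eqref{2.prod} for $h=p$ by $w/(\alpha+1)$ therefore yields $[P]w\ge c\mu^2-C\mu|z|$. Integration gives \eqref{2.mon}.
\end{proof}


\section{Proof of Theorem \ref{thm.cont}}\label{sec.proof}

{\em Step 1: The estimate for $w$.} For a.e.\ $t$, the Riesz representation theorem provides $\psi\in V$ with $\|\psi\|_V=\|w\|_*\le E$ and
\begin{align}\label{3.psi}
  \int_\Omega\na\psi\cdot\na\phi\,dx = \int_\Omega(w-\psi)\phi\,dx
  \quad\mbox{for all }\phi\in V.
\end{align}
The scalar product of $g$ and $w$ in the Hilbert space $V'$ equals $\langle g,\psi\rangle$. As $w\in H^1(0,T;V')$, the function $\|w\|_*^2$ is absolutely continuous with derivative $2\langle\pa_t w,\psi\rangle$. We take $\phi=\psi$ in the difference of equations \eqref{2.u} and $\phi=[P]$ in \eqref{3.psi}:
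\begin{align*}
  \frac12\frac{d}{dt}\|w\|_*^2 + \int_\Omega[P]w\,dx
  &= \int_\Omega\big([P]+[R_1]\big)\psi\,dx
  - \int_\Omega\big(B(u_1,v_1)\na z+[B]\na v_2\big)\cdot\na\psi\,dx \\
  &\le CE(E+X+Y).
\end{align*}
The inequality holds by \eqref{2.lip}, because $B(u_1,v_1)$ and $\na v_2$ are bounded. By \eqref{2.mon} and Young's inequality,
\begin{align}\label{3.w}
  \frac{d}{dt}\|w\|_*^2 + cX^2 \le CE(E+Y).
\end{align}

{\em Step 2: The estimate for $z$.} We use the standard fact \cite[Chap.~III, Lemma 1.2]{Tem77} that any $z\in L^2(0,T;V)\cap H^1(0,T;V')$ belongs to $C^0([0,T];L^2(\Omega))$ and that $\|z\|^2$ is absolutely continuous with derivative $2\langle\pa_t z,z\rangle$. Taking $\phi=z$ in the difference of equations \eqref{2.v}, and using \eqref{2.lip} and $\|z\|_V\le E+Y$, we find that
\begin{align*}
  \frac12\frac{d}{dt}\|z\|^2 + \int_\Omega A_{22}(u_1,v_1)|\na z|^2dx
  &= \int_\Omega[R_2]z\,dx - \int_\Omega[A_{22}]\na v_2\cdot\na z\,dx \\
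  &\le C(E+X)(E+Y).
\end{align*}
Since $A_{22}(u_1,v_1)\ge c$, Young's inequality gives a constant $C_1>0$ with
\begin{align}\label{3.z}
  \frac{d}{dt}\|z\|^2 + cY^2 \le C_1(E^2+X^2).
\end{align}

{\em Step 3: Conclusion.} Let $K=(C_1+1)/c\ge 1$ and $G=K\|w\|_*^2+\|z\|^2$, so that $E^2\le G\le KE^2$. Adding $K$ times \eqref{3.w} to \eqref{3.z} leads to
\begin{align*}
  \frac{dG}{dt} + X^2 + cY^2 \le CE(E+Y) \le \frac{c}{2}Y^2 + CG.
\end{align*}
By Gronwall's lemma,
\begin{align*}
  G(t) + \int_0^t\Big(X^2+\frac{c}{2}Y^2\Big)ds \le e^{Ct}G(0)
  \quad\mbox{for }0<t<T.
\end{align*}
This implies \eqref{1.sharp}, because $|w|\le m$ and hence $|w|^{\alpha+2}\le\mu^2$. Estimate \eqref{1.cont} follows from $\|w(0)\|_*\le\|w(0)\|$ and $(\int_\Omega w\,dx)^2=\langle w,1\rangle^2\le|\Omega|\,\|w\|_*^2$. If the data agree, then $w=z=0$ in $\Omega_T$ for every $T>0$. \qed

\begin{remark}[Weaker hypotheses]\rm
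Assumption (A2) was used only through $u^0,v^0\in L^2(\Omega)$, and the gradient of $u$ occurs only in Lemma \ref{lem.weak}. The proof therefore applies verbatim if $u\in L^2(0,T;V)$ is relaxed to $u^{\alpha+1}\in L^2(0,T;V)$, with $A_{11}\na u$ read as $p(v)\na u^{\alpha+1}/(\alpha+1)$. For $\alpha=1$, this is the regularity assumed in \cite{Win26}. The test functions there satisfy a Neumann condition, but such functions are still dense in $V$, and one integration by parts leads to \eqref{2.u}--\eqref{2.v}. So the uniqueness theorem of \cite{Win26} follows too.
\qed\end{remark}


\end{document}
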